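\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\law}{\mathcal{L}}

\begin{document}

\title{Gaussian approximation of random orthogonal matrices,\\ one entry at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stewart and, independently, Jiang and Ma proved that the rescaled $p_n\times q_n$ corner of an $n\times n$ Haar orthogonal matrix approaches a matrix of independent standard Gaussians in total variation when $p_nq_n=o(n)$. We give a short elementary proof. The entries are revealed one at a time, and each adds $O(1/n)$ to the relative entropy. Neither the density of the corner nor its eigenvalues are used. The same argument extends the Diaconis--Freedman inequality from $k$ entries of one column to any $k$ entries of the matrix.
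\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $U=U_n$ have the Haar distribution on the orthogonal group $\mathcal{O}(n)$. Each column of $U$ is a uniform point of the unit sphere, so by a theorem of Borel \cite{Borel} each entry of $\sqrt n\,U$ is asymptotically standard Gaussian. Diaconis and Freedman \cite{DiaFre} treated many entries of a column at once. Their result is stated in the total variation distance $d_{TV}$, which we normalize to take values in $[0,2]$.

\begin{theorem}[Diaconis--Freedman]\label{T:DF}
Suppose that $1\le k\le n-4$. If $Y$ consists of $k$ entries from one column of $\sqrt n\,U$ and $Z$ is standard Gaussian in $\R^k$, then
\[
d_{TV}(Y,Z)\le\frac{2(k+3)}{n-k-3}.
\]
\end{theorem}

For several columns, Diaconis, Eaton and Lauritzen \cite{DiaEatLau} obtained Gaussian approximation of square blocks of side $o(n^{1/3})$, and Jiang \cite{Jiang} reached the optimal side $o(\sqrt n)$. Chatterjee and Meckes \cite{ChaMec} showed that in the $L_1$-Wasserstein distance any $o(n)$ entries can be approximated, whatever their positions. The total variation problem for blocks of every shape was settled by Stewart \cite{Stewart} and by Jiang and Ma \cite{JiaMa}. Our purpose is to give a simple proof of their theorem, which we state with the explicit bound that the proof provides.

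\begin{theorem}[Stewart, Jiang--Ma]\label{T:Main}
Let $W_n$ be the upper left $p_n\times q_n$ block of $U_n$, and let $X_n$ be a matrix of the same size with independent standard Gaussian entries. If $p_nq_n=o(n)$, then
\[
\lim_{n\to\infty}d_{TV}(\sqrt n\,W_n,X_n)=0.
\]
More precisely, whenever $p=p_n$ and $q=q_n$ satisfy $p+q<n$,
\begin{equation}\label{eq:main}
d_{TV}(\sqrt n\,W_n,X_n)\le\sqrt{\frac{5pq}{n-p-q}}.
\end{equation}
\end{theorem}

The convergence fails if $p_nq_n/n$ has a positive finite limit \cite{JiaMa}.

Both original proofs start from Eaton's formula \cite{Eaton} for the density of $W_n$. They expand its normalizing constant and its determinantal factor separately, and then check that the large terms cancel. Stewart does this by estimating means and covariances of traces of growing powers of a Wishart matrix. Jiang and Ma shorten the argument by passing to relative entropy, after which they need the joint moments of the entries of $U$ up to degree six. The later proofs known to us also rest on the block density. Shou, Miller and Galitski \cite{ShoMilGal} adapt the method of \cite{JiaMa} to unitary matrices, and Zhao \cite{Zhao} derives an explicit unitary bound using fourth moments. Chen, Ma, Xie and Yao \cite{CheMaXieYao} find the asymptotic Fisher information of $\sqrt n\,W_n$ through the Jacobi ensemble.

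The proof below is one-dimensional. Given the columns to its left and the entries above it, an entry of $U$ is a shifted and scaled coordinate of a uniform point on a sphere. The scale is the product of the lengths of two projections, and Jensen's inequality controls both. It follows that each entry adds $O(1/n)$ to the relative entropy, and there are only $o(n)$ entries. No asymptotic expansion is needed, and all shapes of block are handled together.

Several ingredients are borrowed. The use of relative entropy and Pinsker's inequality for this problem is due to Jiang and Ma. Combining the chain rule with convexity is the strategy used by Bubeck and Ganguly \cite{BubGan}, row by row, to compare Wishart and Gaussian matrices. The conditioning rests on the standard column-by-column construction of Haar measure \cite[Chapter 1]{Meckes}, and related decompositions of Haar matrices into independent pieces appear in \cite{Neretin,BHNY}. Our contribution is to carry out the conditioning entry by entry, which removes the matrix analysis.

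Since the argument hardly uses the shape of the block, it also gives the following extension of Theorem \ref{T:DF}. We are not aware of an earlier total variation bound of this kind for general sets of entries.

\begin{theorem}\label{T:Any}
Suppose that $1\le k\le n-5$. If $Y$ consists of the entries of $\sqrt n\,U$ in any fixed set of $k$ positions and $Z$ is standard Gaussian in $\R^k$, then
\[
d_{TV}(Y,Z)\le\frac{\sqrt2\,(k+1)}{n-k-3}.
\]
\end{theorem}

The paper is arranged as follows. Section \ref{sec:main} proves Theorem \ref{T:Main} from the conditional law of one entry, which is found in Section \ref{sec:entry}. Two elementary facts about spheres are proved in the appendix. Section \ref{sec:any} proves Theorem \ref{T:Any} and is not needed for the main theorem.

\section{Proof of the Main Theorem}
\label{sec:main}

For probability measures $\mu$ and $\nu$, write
\[
d_{TV}(\mu,\nu)=2\sup_A|\mu(A)-\nu(A)|,\qquad
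D(\mu\,\|\,\nu)=\int\log\frac{d\mu}{d\nu}\,d\mu,
\]
with $D(\mu\,\|\,\nu)=\infty$ unless $\mu\ll\nu$. Let $\gamma$ be the standard Gaussian measure on $\R$, let $\varphi$ be its density, and let $\law(Y)$ denote the law of $Y$.

We use two textbook properties of relative entropy (see \cite{PolWu}). The first is Pinsker's inequality, $d_{TV}(\mu,\nu)^2\le 2D(\mu\,\|\,\nu)$. The second is that if $Y_1,\dots,Y_N$ are real random variables and, for each $t$, the variables $Y_1,\dots,Y_{t-1}$ are measurable with respect to a $\sigma$-algebra $\F_t$, then
\begin{equation}\label{eq:chain}
D\big(\law(Y_1,\dots,Y_N)\,\big\|\,\gamma^{\otimes N}\big)\le\sum_{t=1}^N\E\,D\big(\law(Y_t\mid\F_t)\,\big\|\,\gamma\big).
\end{equation}
Indeed, for $\F_t=\sigma(Y_1,\dots,Y_{t-1})$ this is the chain rule and holds with equality. Enlarging $\F_t$ can only increase the right side, by the convexity of $x\log x$.

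Let $\F_{ij}$ be generated by the first $j-1$ columns of $U$ together with $U_{1j},\dots,U_{i-1,j}$, and set
\[
\delta_{ij}=\E\,D\big(\law(\sqrt n\,U_{ij}\mid\F_{ij})\,\big\|\,\gamma\big).
\]
Assume $p+q<n$. List the entries of $W_n$ column by column, from top to bottom. Pinsker's inequality and \eqref{eq:chain} give
\begin{equation}\label{eq:sum}
d_{TV}(\sqrt n\,W_n,X_n)^2\le2\sum_{i=1}^p\sum_{j=1}^q\delta_{ij}.
\end{equation}

Fix $i,j$ with $r:=n-i-j\ge1$. Let $f_r$ be the density of one coordinate of a uniform unit vector in $\R^{r+2}$. By Lemma \ref{L:entry} in the next section,
\[
U_{ij}=m+ab\,\theta,\qquad \E a^{-2}=\frac{n-j-1}{r},\qquad \E b^{-2}=\frac{n-i-1}{r},
\]
where $m\in\R$ and $a,b\in(0,1]$ are $\F_{ij}$-measurable, and $\theta$ is independent of $\F_{ij}$ with density $f_r$. The conditional density of $\sqrt n\,U_{ij}$, evaluated at $\sqrt n\,U_{ij}$, is therefore $f_r(\theta)/(\sqrt n\,ab)$. Since $\E[nU_{ij}^2]=1$, we also have $-\E\log\varphi(\sqrt n\,U_{ij})=\frac12\log(2\pi e)$. Hence
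\[
\delta_{ij}=\E\log\frac{f_r(\theta)}{\sqrt n\,ab\,\varphi(\sqrt n\,U_{ij})}
=\eta_r+\frac12\big(\E\log a^{-2}+\E\log b^{-2}-\log n\big),
\]
where $\eta_r=\E\log f_r(\theta)+\frac12\log(2\pi e)$ and all the expectations are finite. Jensen's inequality, applied to $a^{-2}$ and to $b^{-2}$, yields
\begin{equation}\label{eq:delta}
\delta_{ij}\le\eta_r+\frac12\log\frac{(n-i-1)(n-j-1)}{nr^2}.
\end{equation}
By Lemma \ref{L:eta} in the appendix, $\eta_r\le\frac12\log r+\frac2r$. Since $(n-i)(n-j)=nr+ij$, it follows that
\[
\delta_{ij}\le\frac2r+\frac12\log\Big(1+\frac{ij}{nr}\Big)\le\frac2r+\frac{ij}{2nr}.
\]

If $pq\le n$, then $ij\le n$ and $r\ge n-p-q$ throughout the block. Each of the $pq$ terms $\delta_{ij}$ in \eqref{eq:sum} is then at most $\frac{5}{2(n-p-q)}$, which proves \eqref{eq:main}. If $pq>n$, then \eqref{eq:main} is trivial, because its right side exceeds $2$. Finally, $p+q\le pq+1$, so when $pq=o(n)$ the bound applies for large $n$ and tends to zero. \qed

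\section{The Conditional Law of One Entry}
\label{sec:entry}

Write $u_1,\dots,u_n$ for the columns of $U$, $e_1,\dots,e_n$ for the standard basis, and $P_V$ for the orthogonal projection onto a subspace $V$. Recall that $U$ can be obtained by applying the Gram--Schmidt process to independent standard Gaussian vectors. In particular, given $u_1,\dots,u_{j-1}$, the column $u_j$ is uniform on the unit sphere of their orthogonal complement.

\begin{lemma}\label{L:entry}
Suppose that $r=n-i-j\ge1$. Then $U_{ij}=m+ab\,\theta$ almost surely, where $m\in\R$ and $a,b\in(0,1]$ are $\F_{ij}$-measurable, $\theta$ is independent of $\F_{ij}$ with density $f_r$, and
\[
\E a^{-2}=\frac{n-j-1}{r},\qquad \E b^{-2}=\frac{n-i-1}{r}.
\]
\end{lemma}

\begin{proof}
Consider the subspaces
\[
L=\{u_1,\dots,u_{j-1}\}^\perp,\qquad M=\{e_1,\dots,e_{i-1}\}^\perp,\qquad V=L\cap M.
\]
We have $\dim L=n-j+1$ and $\dim M=n-i+1$. Since $L^\perp$ is spanned by $j-1$ independent Gaussian vectors, $\dim V=n-(i-1)-(j-1)=r+2$ almost surely.

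Split $u_j=v+w$, with $v\in V$ and $w\in L\cap V^\perp$. The first $i-1$ coordinates of $v$ vanish, so those of $w$ are $U_{1j},\dots,U_{i-1,j}$. Once $L$ is known, these coordinates determine $w$, because $L\cap V^\perp\cap M=\{0\}$. Thus $\F_{ij}=\sigma(u_1,\dots,u_{j-1},w)$, and the quantities
\[
m=\langle w,e_i\rangle,\qquad a=|v|=\sqrt{1-|w|^2},\qquad b=|P_Ve_i|
\]
are $\F_{ij}$-measurable.

Given $u_1,\dots,u_{j-1}$, the vector $u_j$ is uniform on the unit sphere of $L$. Lemma \ref{L:sphere} in the appendix, applied in $L$, shows that $\E a^{-2}=(n-j-1)/r$. It also shows that, given $\F_{ij}$, the vector $v/a$ is uniform on the unit sphere of $V$.

Next, let $Q\in\mathcal{O}(n)$ fix $e_1,\dots,e_{i-1}$. Replacing $U$ by $QU$ preserves Haar measure and replaces $V$ by $QV$. Hence $b$ has the same law as $|P_{QV}e_i|=|P_VQ^{-1}e_i|$. Averaging over $Q$ shows that $b$ has the law of $|P_Vx|$, where $x$ is uniform on the unit sphere of $M$ and independent of $V$. Lemma \ref{L:sphere}, applied in $M$, gives $\E b^{-2}=(n-i-1)/r$.

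In particular $a,b>0$ almost surely, and we may put $\theta=\langle v/a,\,P_Ve_i/b\rangle$. As $P_Ve_i/b$ is an $\F_{ij}$-measurable unit vector in $V$, the conditional density of $\theta$ given $\F_{ij}$ is $f_r$. Finally,
\[
U_{ij}=\langle w,e_i\rangle+\langle v,P_Ve_i\rangle=m+ab\,\theta.\qedhere
\]
\end{proof}

\section{Arbitrary Sets of Entries}
\label{sec:any}

To obtain the rate in Theorem \ref{T:Any}, we insert a finer bound on $\eta_r$ into \eqref{eq:delta}. It comes from Stam's inequality \cite{Stam}: a continuously differentiable probability density $f$ on $\R$ with finite variance satisfies
\[
\int f\log f+\frac12\log(2\pi e)\le\frac12\log\int_{\{f>0\}}\frac{(f')^2}{f}.
\]

\begin{lemma}\label{L:fine}
If $r=n-i-j\ge4$, then $\displaystyle\delta_{ij}\le\frac{ij+i+j+3}{2n(r-3)}$.
\end{lemma}

\begin{proof}
For $r\ge4$ the density $f_r$, which is written out in \eqref{eq:density} below, is continuously differentiable on $\R$. The variable $T=\theta^2/(1-\theta^2)$ has the law of a ratio $\chi^2_1/\chi^2_{r+1}$ of independent chi-square variables. Therefore
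\[
\int_{-1}^1\frac{(f_r')^2}{f_r}=(r-1)^2\,\E[T+T^2]
=(r-1)^2\Big(\frac1{r-1}+\frac3{(r-1)(r-3)}\Big)=\frac{r(r-1)}{r-3}.
\]
By Stam's inequality and \eqref{eq:delta},
\[
\delta_{ij}\le\frac12\log\frac{(r-1)(n-i-1)(n-j-1)}{nr(r-3)}.
\]
Since $(n-i-1)(n-j-1)=r(n-2)+(i-1)(j-1)$, the numerator exceeds the denominator by
\[
2r(i+j+1)+(r-1)(i-1)(j-1)\le r(ij+i+j+3).
\]
The lemma follows from $\log(1+x)\le x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Any}]
Permuting columns, we may assume that the numbers $k_j$ of chosen positions in column $j$ satisfy $k_1\ge k_2\ge\cdots$. List the chosen entries column by column. For the $i$th chosen entry of column $j$, condition on the first $j-1$ columns of $U$ and on the $i-1$ earlier chosen entries of column $j$. A permutation of the rows moves these $i$ entries of column $j$ to rows $1,\dots,i$, so the corresponding term in \eqref{eq:chain} equals $\delta_{ij}$.

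Now $ij\le jk_j\le k$, and hence $i+j\le ij+1\le k+1$. Thus $r\ge n-k-1\ge4$, and Lemma \ref{L:fine} bounds each of the $k$ terms by $\frac{k+2}{n(n-k-4)}$. By Pinsker's inequality,
\[
d_{TV}(Y,Z)^2\le\frac{2k(k+2)}{n(n-k-4)}\le\frac{2(k+1)^2}{(n-k-3)^2}.
\]
For the last step, put $t=n-k-3\ge2$ and note that $n(n-k-4)\ge(t+4)(t-1)\ge t^2$.
\end{proof}

\section*{Appendix}

The two facts about spheres used for the main theorem are standard. We include their proofs.

\begin{lemma}\label{L:sphere}
Let $x$ be uniform on the unit sphere of a $d$-dimensional Euclidean space, and let $V$ be a fixed subspace of dimension $r+2$, where $r\ge1$. Then $P_Vx/|P_Vx|$ is uniform on the unit sphere of $V$ and independent of $x-P_Vx$, and
\[
\E|P_Vx|^{-2}=\frac{d-2}{r}.
\]
\end{lemma}

\begin{proof}
Write $x=(g+g')/|g+g'|$, where $g$ and $g'$ are independent standard Gaussian vectors in $V$ and $V^\perp$. The direction $g/|g|$ is uniform and independent of the pair $(|g|,g')$, which determines $x-P_Vx$. Moreover,
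\[
\E|P_Vx|^{-2}=1+\E|g'|^2\,\E|g|^{-2}=1+\frac{d-r-2}{r}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:eta}
For every $r\ge1$, we have $\eta_r\le\frac12\log r+\frac2r$.
\end{lemma}

\begin{proof}
A coordinate $\theta$ of a uniform unit vector in $\R^{r+2}$ has $\E\theta^2=1/(r+2)$ and density
\begin{equation}\label{eq:density}
f_r(t)=c_r(1-t^2)^{(r-1)/2}\quad(|t|<1),\qquad c_r=\frac{\Gamma(\frac{r+2}2)}{\sqrt\pi\,\Gamma(\frac{r+1}2)}.
\end{equation}
The Cauchy--Schwarz inequality gives $\Gamma(x+\frac12)^2\le\Gamma(x)\Gamma(x+1)=x\,\Gamma(x)^2$, so $c_r^2\le(r+1)/(2\pi)$. Using $\log(1-t^2)\le-t^2$, we obtain
\[
\eta_r\le\frac12\log(r+1)+\frac12-\frac{r-1}{2(r+2)}
=\frac12\log(r+1)+\frac3{2(r+2)}\le\frac12\log r+\frac2r.\qedhere
\]
\end{proof}

\end{document}
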